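\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\overline K}
\newcommand{\BPJ}{BPGL\langle J\rangle}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\slc}{sc}

\title{Algebraic slice spectral sequences for effective motivic spectra}
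\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Culver, Kong, and Quigley placed the effective slice spectral sequence and the motivic Adams spectral sequence in a square of spectral sequences, assuming that the spectrum is algebraically sliceable. We construct a square for every effective motivic spectrum. It applies to the sphere, which we show is not algebraically sliceable at any speed. We also extend their correspondence between slice and $\rho$-Bockstein differentials from $\R$ to every field of characteristic not two, for the standard quotients of $BPGL/2$. The $2$-adic correspondence holds under a condition on the cyclotomic character which cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorems}
The effective slice spectral sequence and the motivic Adams spectral sequence compute the same homotopy groups from quite different input. Culver, Kong, and Quigley \cite{CKQ} compare them when $E$ is \emph{algebraically sliceable}. This means that, after the slice tower has been sped up by a fixed factor, all of its maps vanish on mod $p$ homology. They then obtain a square of spectral sequences with top vertex $\bigoplus_q\Ext_A(H_{**}s_qE)$, where $s_q$ denotes the layers of the faster tower. The hypothesis is restrictive. They show that $MGL$ is not sliceable at the usual speed, and they leave the case of the sphere open.

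Our first theorem removes the hypothesis. The idea is to apply the slice filtration to the Adams resolution, instead of taking Adams resolutions of the slices. We call $E$ \emph{split} if $H\wedge E$ is a sum of bigraded suspensions of $H$.

\begin{thmx}[Comparison square, Theorem \ref{Thm:Square}]\label{A}
Let $k$ be a field of characteristic different from $p$, and let $E\in\SH(k)$ be effective. There is a square of spectral sequences, natural in $E$,
\begin{equation}\label{Eqn:Square}
\begin{tikzcd}[column sep=small]
& T(E) \arrow[dl,Rightarrow,"\text{algebraic slice}"'] \arrow[dr,Rightarrow] & \\
\Ext_A(H_{**}E) \arrow[dr,Rightarrow,"\text{Adams}"'] & & \bigoplus_{q\ge0}\pi_{**}(s_qE)^\wedge_p \arrow[dl,Rightarrow,"\text{slice}"] \\
& \pi_{**}\slc(E)^\wedge_p. &
\end{tikzcd}
\end{equation}
Here $T(E)$ is a hyper-$\Ext$ group over a Rees algebra of the dual Steenrod algebra. All four spectral sequences come from one bifiltered spectrum. They converge conditionally once the left vertex and the Adams spectral sequence are completed along the slice filtration. If $E$ is split of finite type, this completion changes nothing.
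\end{thmx}

For split spectra the top vertex is an ordinary $\Ext$ group. Let
\[
\overline A=\Lambda(\tau_0,\tau_1,\dots)\otimes\F_p[\xi_1,\xi_2,\dots]
\]
be the Hopf algebra with Milnor's coproduct. The $\tau_i$ are exterior even when $p=2$.

\begin{thmx}[Propositions \ref{Prop:Split} and \ref{Prop:Old}]\label{B}
If $E$ is effective and split, then $T(E)=\Ext_{\overline A}(\F_p,\gr H_{**}E)$, where $H_{**}E$ is filtered by the weights of its generators. In particular, the sphere has a strongly convergent algebraic slice spectral sequence
\[
\Ext_{\overline A}(\F_p,\M)\Longrightarrow\Ext_A(\M,\M).
\]
For $kgl$ and $k(n)$, our algebraic slice spectral sequence is the one constructed in \cite{CKQ}.
\end{thmx}

The original construction cannot reach the sphere. The next theorem answers the question raised in \cite[Sec.~3]{CKQ}.

\begin{thmx}[Theorem \ref{Thm:Sphere}]\label{C}
Over any field of characteristic different from $p$, the sphere is not algebraically sliceable with respect to any subtower of the effective or very effective slice tower.
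\end{thmx}

Finally, we compare differentials at $p=2$. For $J\subseteq\{0,1,2,\dots\}$, let $\BPJ$ be the quotient of $BPGL$ by the $v_j$ with $j\notin J$, where $v_0=2$. This family contains $kgl$, $k(n)$, and $BPGL\langle n\rangle$. Over $\R$, the slice differentials of these three spectra are matched with $\rho$-Bockstein differentials in \cite[Thm.~C]{CKQ}. Let $\chi$ be the $2$-adic cyclotomic character of $k$.

\begin{thmx}[Theorems \ref{Thm:Mod2} and \ref{Thm:Adic}, Proposition \ref{Prop:Fail}]\label{D}
Let $k$ be any field of characteristic not two. Suppose that $0\notin J$ or that $\chi^2=1$. Then the $2$-complete slice spectral sequence of $\BPJ$ has nonzero differentials only on the pages $2^j-1$ with $1\le j\in J$. These correspond one-to-one to the $\rho$-Bockstein $d_{2^{j+1}-1}$-differentials, and are given explicitly by \eqref{Eqn:Pattern}.

If $\{-1\}^3\neq0$ in $K_3^M(k)/2$, then the correspondence holds for $kgl$ only if $\chi^2=1$.
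\end{thmx}

Theorem \ref{D} computes $\pi_{**}k(n)$ and $\pi_{**}(MGL/2)$ over every such field, up to extensions, in terms of the action of $\{-1\}$ on $K^M_*(k)/2$. We do not determine the $2$-adic slice differentials when $0\in J$ and $\chi^2\ne1$.

The real slice differentials go back to Hu--Kriz \cite{HK}, Yagita \cite{Yag}, and Hill--Hopkins--Ravenel \cite{HHR}; see also Hill \cite{Hill} and Heard \cite{Hea}. Ormsby--{\O}stv{\ae}r \cite{OO} treat $\Q$. Kylling \cite{Kyl} treats number fields, and computes Morava K-theory over fields of virtual cohomological dimension less than $2^{n+1}-2$. Our passage from $\R$ to $\Q$ follows these last two papers. The new point is the passage from $\Q$ to fields with no bound on cohomological dimension. Kahn \cite{Kahn} describes K-theory with finite coefficients for non-exceptional fields. Bachmann--Burklund--Xu \cite{BBX} give tensor product formulas for the stable stems of a large class of fields, and our $2$-adic argument uses their observation that the slice spectral sequence of $MGL^\wedge_2$ collapses when $\chi=1$.

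The square is modeled on those of \cite{CKQ} and Miller \cite{Mil81}, and the use of d\'ecalage follows Levine \cite{Lev15} and Gheorghe--Isaksen--Krause--Ricka \cite{GIKR}. Over $\mathbb C$, the slice spectral sequence is compared with the Adams--Novikov spectral sequence in \cite{Lev15,Emm}.

\subsection{Organization}
Section \ref{Sec:Back} collects the results that we quote. In Section \ref{Sec:Square} we construct the square and prove Theorems \ref{A}, \ref{B}, and \ref{C}. In Section \ref{Sec:Diff} we prove Theorem \ref{D}.

\subsection{Conventions}
\begin{enumerate}
\item $k$ is a field of characteristic different from $p$, and all motivic spectra are $p$-local. By \cite{EK} we may assume that $k$ is perfect.
\item $H$ is the mod $p$ motivic Eilenberg--MacLane spectrum, and $\M=\pi_{**}H$. The Steenrod algebra is $A$, and its dual is $A^\vee=H_{**}H$.
\item A class in $\pi_{t,u}$ has \emph{weight} $u$ and \emph{coweight} $t-u$. The ring $\M$ is concentrated in weights $\le0$ and coweights $\ge0$.
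\item $\slc(E)=\lim_qE/f_qE$ is the slice completion. The \emph{leading term} of a class in $\pi_{**}(f_qE)$ or $\pi_{**}(f_qE/f_{q'}E)$ is its image in $\pi_{**}s_qE$.
\item Conditional convergence is meant in the sense of \cite{Boa}.
\end{enumerate}

\section{Slice towers and quotients of algebraic cobordism}\label{Sec:Back}

\subsection{The slice tower}
The effective cover $f_q$ is exact, preserves sums, and commutes with extension of the base field. It satisfies $f_q\Sigma^{t,w}\simeq\Sigma^{t,w}f_{q-w}$. The effective and very effective slice towers are multiplicative \cite{GRSO}, \cite[Sec.~2]{RSO}. We have $s_0\Sph\simeq H\Z_{(p)}$ \cite{Lev08}, so every slice is an $H\Z$-module. The spectrum $H$ is effective and $f_1H=0$.

\subsection{The dual Steenrod algebra}
By \cite{Voe03a,HKO}, $H\wedge H$ splits, as a left or right $H$-module, into suspensions of $H$. The summands are indexed by the monomials in $\tau_i$ and $\xi_i$ which are squarefree in the $\tau_i$. Here $|\tau_i|=(2p^i-1,p^i-1)$ and $|\xi_i|=(2p^i-2,p^i-1)$. The coproduct is given by Milnor's formulas. For odd $p$ we have $\tau_i^2=0$.

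For $p=2$, put $\K_*=K^M_*(k)/2$ and $\rho=\{-1\}$. Then $\M=\K_*[\tau]$ \cite{Voe03b}, the elements of $\K_*$ are primitive, and
\begin{equation}\label{Eqn:Rel}
\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1},\qquad \eta_R(\tau)=\tau+\rho\tau_0 .
\end{equation}

\begin{defin}
A spectrum $E$ is \emph{split} if $H\wedge E\simeq\bigoplus_\alpha\Sigma^{t_\alpha,w_\alpha}H$ as $H$-modules. It is \emph{split of finite type} if moreover, for each $c$, only finitely many $\alpha$ have $t_\alpha-w_\alpha\le c$.
\end{defin}

The spectra $\Sph$, $H$, and $MGL$ are split of finite type.

\subsection{Quotients of $MGL$}\label{SS:Quot}
Choose polynomial generators $x_i$ of the $p$-local Lazard ring such that $v_0=p$ and the $v_j=x_{p^j-1}$ generate the usual invariant ideals $(v_0,\dots,v_j)$. For $J\subseteq\{0,1,\dots\}$, let $E=\BPJ$ be the $MGL$-module obtained from $MGL$ by killing the $v_j$ with $j\notin J$ and all $x_i$ not of the form $v_j$. Put $J_+=J\setminus\{0\}$. Thus $J=\{n\}$ gives $k(n)$ and $J=\{0,\dots,n\}$ gives $BPGL\langle n\rangle$. At $p=2$, suitable generators give $kgl$ for $J=\{0,1\}$ \cite{Spi}. We use the following facts.
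\begin{enumerate}
\item $s_*E$ is $H\Z_{(p)}[v_j:j\in J_+]$ if $0\in J$, and $H[v_j:j\in J_+]$ otherwise. A monomial of weight $q$ lies in $s_qE$ \cite{LT}.
\item $\pi_{t,u}f_qE=0$ for $t-u<q$ \cite[Prop.~4.3]{Hea}. So only finitely many slices contribute to each bidegree.
\item $E$ is split of finite type, and $H^{**}E=A/A(Q_j:j\in J)$ \cite[Sec.~6, Thm.~6.19]{Hoy}.
\item The slice tower of $E$ is a module over that of $MGL$. In particular it is acted on by the $v_j$ and by $K^M_*(k)_{(p)}=\bigoplus_n\pi_{-n,-n}MGL$.
\end{enumerate}

\section{The comparison square and examples}\label{Sec:Square}

\subsection{The Rees algebra}
For $X\in\SH(k)$, put
\[
W_q(X)=\pi_{**}f_q(H\wedge X),\qquad W(X)=\bigoplus_{q\in\Z}W_q(X),
\]
and let $z\colon W_{q+1}(X)\to W_q(X)$ be the tower map. Then $W(\Sph)=\M[z]$. Put $\widetilde A=W(H)$. Let $C_q(X)$ be the cochain complex associated with the cosimplicial group $\pi_{**}f_q(H^{\wedge\bullet+1}\wedge X)$. If $X$ is $q$-effective, this is the usual cobar complex of $H_{**}X$.

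\begin{lem}\label{Lem:Rees}
The pair $(\M[z],\widetilde A)$ is a flat Hopf algebroid, $W(X)$ is a comodule, and $\bigoplus_qC_q(X)$ is its cobar complex. The quotient $(\M,\widetilde A/z)$ is the split Hopf algebroid $(\M,\M\otimes\overline A)$, where $\overline A$ coacts on $\M$ through the Bockstein.
\end{lem}

\begin{proof}
The splitting of $H\wedge H$ gives
\[
f_q(H\wedge H\wedge X)\simeq\bigoplus_\alpha\Sigma^{t_\alpha,w_\alpha}f_{q-w_\alpha}(H\wedge X).
\]
Hence $\widetilde A$ is free over $\M[z]$, and the product map $\widetilde A\otimes_{\M[z]}W(X)\to W(H\wedge X)$ is an isomorphism. The first assertion follows from this K\"unneth isomorphism, exactly as for $A^\vee$.

The group $W_q(H)$ is the $\M$-span in $A^\vee$ of the monomials of weight at least $q$. The monomials on the right of the first relation in \eqref{Eqn:Rel} have weight $2^{i+1}-1$, while $\tau_i^2$ has weight $2^{i+1}-2$. So $\tau_i^2=0$ modulo $z$. Milnor's coproduct formulas are homogeneous and are unchanged. The only monomials of weight zero are $1$ and $\tau_0$, so modulo $z$ the right unit records only the Bockstein.
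\end{proof}

\begin{defin}
Let $T^{s,t,u,q}(X)$ be the $s$-th cohomology, in bidegree $(t,u)$, of the cone of $z\colon C_{q+1}(X)\to C_q(X)$. Thus $T(X)$ is the hyper-$\Ext$ over $\widetilde A$ of the two-term complex $z\colon W(X)\to W(X)$.

For effective $E$, the \emph{algebraic slice spectral sequence} is that of the tower of complexes $\cdots\to C_1(E)\to C_0(E)$. Its $E_1$-page is $T(E)$, and its differentials are
\[
d_r\colon E_r^{s,t,u,q}\to E_r^{s+1,t,u,q+r}.
\]
\end{defin}

\subsection{Comparison square}
The functor $s_q$ need not commute with totalization. The following lemma is what we need in place of this.

\begin{lem}\label{Lem:Nil}
If $E$ is effective, then for all $q$ and $u$ the map
\[
\map(S^{0,u},s_qE)\longrightarrow\Tot\map\bigl(S^{0,u},s_q(H^{\wedge\bullet+1}\wedge E)\bigr)
\]
is a $p$-completion.
\end{lem}

\begin{proof}
The target is a limit of spectra killed by $p$, so it is $p$-complete. Let $I$ be the fiber of $\Sph\to H$. It is effective. The fibers of the maps from $E$ to the partial totalizations of $H^{\wedge\bullet+1}\wedge E$ form the tower $I^{\wedge n}\wedge E$ \cite[Prop.~2.14]{MNN}. Partial totalizations are finite limits, so they commute with $s_q$. It therefore suffices to show that the tower $s_q(I^{\wedge n}\wedge E)/p$ is pro-zero.

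Put $V=(E/f_{q+1}E)/p$. Since $I^{\wedge n}\wedge f_{q+1}E$ is $(q+1)$-effective, the tower in question is $s_q(I^{\wedge n}\wedge V)$. The spectrum $V$ is an iterated extension of the $H$-modules $(s_iE)/p$ for $0\le i\le q$. For an $H$-module $N$, the map $N\to H\wedge N$ has a retraction, so $I\wedge N\to N$ is null. By induction on the number of layers, $I^{\wedge q+1}\wedge V\to V$ is null. Smashing with $I^{\wedge n}$, we see that any $q+1$ consecutive maps in the tower compose to zero.
\end{proof}

By the \emph{slice completion} of $\Ext_A(H_{**}E)$ we mean the cohomology of the homotopy limit of the cones of $C_q(E)\to C_0(E)$.

\begin{thm}[Comparison square]\label{Thm:Square}
Let $E$ be effective. In each weight $u$ there is a natural bifiltered spectrum which gives rise to the following spectral sequences.
\begin{enumerate}
\item The algebraic slice spectral sequence, from $T^{s,t,u,q}(E)$ to the slice completion of $\Ext_A^{s,t,u}(H_{**}E)$.
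\item For each $q$, a spectral sequence with $E_2$-page $T^{s,t,u,q}(E)$ and abutment $\pi_{t-s,u}(s_qE)^\wedge_p$. Its $d_r$ raises $(s,t)$ by $(r,r-1)$.
\item A spectral sequence from the slice completion of $\Ext_A^{s,t,u}(H_{**}E)$ to $\pi_{t-s,u}\slc(E)^\wedge_p$. It receives a map from the motivic Adams spectral sequence.
\item The spectral sequence of the $p$-completed slice tower, with abutment $\pi_{*,u}\slc(E)^\wedge_p$.
\end{enumerate}
All four converge conditionally. Suppose in addition that $C_q(E)$ vanishes in each tridegree for $q\gg0$, as happens if $E$ is split of finite type. Then (1) converges strongly to $\Ext_A(H_{**}E)$, and (3) is the motivic Adams spectral sequence.
\end{thm}

\begin{proof}
Define cosimplicial spectra and a bifiltered spectrum by
\[
Y_q^\bullet=\map\bigl(S^{0,u},f_q(H^{\wedge\bullet+1}\wedge E)\bigr),\qquad F^{t,q}=\Tot\tau_{\ge t}Y_q^\bullet .
\]
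Both filtrations are decreasing, and $F^{t,q}$ is constant for $q\le0$. We have $\lim_tF^{t,q}=0$. The cofiber of $F^{t,q}\to\Tot Y_q^\bullet$ has homotopy only in degrees less than $t$, so the colimit over $t$ is $\Tot Y_q^\bullet$.

The cofiber of $F^{t+1,q}\to F^{t,q}$ is the $t$-fold suspension of the Eilenberg--MacLane spectrum of the complex $C_q(E)_{t,u}$. Its $\pi_{t-s}$ is $H^s(C_q(E))_{t,u}$. Hence the doubly associated graded of $F$ has homotopy $T(E)$. The filtered spectrum $F^{\star,0}$ is the d\'ecalage of the Adams tower, so its spectral sequence is the motivic Adams spectral sequence from $E_2$ on \cite[Sec.~6]{Lev15}.

Now put $\widehat F^{t,q}=\lim_{q'}F^{t,q}/F^{t,q'}$. This leaves the layers in the $q$-direction unchanged, and $\widehat F$ has limit zero in both directions. The cofiber of the map
\[
\widehat F^{t,q}\longrightarrow\lim_{q'}\Tot(Y^\bullet_q/Y^\bullet_{q'})
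\]
has homotopy only in degrees at most $t$. So the target is the colimit of $\widehat F^{t,q}$ over $t$. By Lemma \ref{Lem:Nil} and induction on $q'-q$, this colimit is
\[
\lim_{q'}\map(S^{0,u},f_qE/f_{q'}E)^\wedge_p,
\]
compatibly in $q$.

The four spectral sequences are now obtained as follows. Filtering the $t$-th layer of $\widehat F$ by $q$ gives (1). Filtering the $q$-th layer by $t$ gives (2). Filtering $\widehat F^{\star,0}$ by $t$ gives (3). Filtering the colimit over $t$ by $q$ gives (4). Each filtration is complete and has the stated colimit, which is conditional convergence.

Under the last hypothesis, each homotopy group of $Y_q^s$ vanishes for $q\gg0$. Thus $\lim_q\tau_{\ge t}Y_q^s=0$ and $\widehat F=F$. Moreover, the tower defining (1) is finite in each tridegree.

Finally, if $E$ is split of finite type, then so is $H^{\wedge s}\wedge E$. Only finitely many summands of $H^{\wedge s+1}\wedge E$ contribute to a given bidegree, and $f_q$ kills them for $q\gg0$.
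\end{proof}

\begin{rem}
Some lower bound on slices is necessary. We have $H\wedge KGL=0$, so $T(KGL)=0$, although the slices of $KGL$ are nonzero. Nothing is lost for the purpose of computing homotopy groups, since $\pi_{*,u}E=\pi_{*,u}f_uE$ and $f_uE$ is a suspension of an effective spectrum.
\end{rem}

\subsection{Examples}

\begin{prop}\label{Prop:Split}
Let $E$ be effective and split. Then $W_q(E)$ is the $\M$-submodule of $H_{**}E$ generated by the elements of weight at least $q$. The algebraic slice spectral sequence is that of the corresponding filtration of the cobar complex, and
\[
T(E)\cong\Ext_{\overline A}(\F_p,\gr H_{**}E).
\]
\end{prop}

\begin{proof}
The functor $f_q$ retains exactly the summands $\Sigma^{t,w}H$ with $w\ge q$. Since $\M$ lies in weights $\le0$, this gives the description of $W_q(E)$. The same applies to $H^{\wedge s}\wedge E$. So $z$ is injective, and its cone is quasi-isomorphic to the cobar complex of $W(E)/z$ over $\widetilde A/z$. By Lemma \ref{Lem:Rees}, this is the cobar complex of $\gr H_{**}E$ over $\overline A$.
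\end{proof}

\begin{exm}
For the sphere, $T(\Sph)=\Ext_{\overline A}(\F_p,\M)$. If the Bockstein vanishes on $\M$, this is $\M\otimes\Ext_{\overline A}(\F_p,\F_p)$, and $q$ is the weight of the second factor. That factor is the initial term of the algebraic Novikov spectral sequence \cite{Mil81}, whose abutment describes the slices of the sphere \cite[Thm.~2.12]{RSO}.
\end{exm}

We next compare our construction with that of \cite{CKQ}.

\begin{lem}\label{Lem:Acyclic}
If $X$ is an $H\Z$-module with $f_qX=0$, then $C_q(X)$ is acyclic.
\end{lem}

\begin{proof}
Since $X/p$ is an $H$-module, its Adams resolution has an extra degeneracy. So the cohomology of $C_q(X/p)$ is $\pi_{**}f_q(X/p)=0$. As $p$ acts by zero on $C_q(X)$, there is a short exact sequence
\[
0\to C_q(X)\to C_q(X/p)\to C_q(\Sigma X)\to0 .
\]
It gives $H^0C_q(X)=0$ and $H^{s+1}C_q(X)\cong H^sC_q(\Sigma X)$. Induct on $s$.
\end{proof}

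\begin{prop}\label{Prop:Old}
Let $E$ be effective, with slices concentrated in degrees $0=a_0<a_1<\cdots$. Suppose that each $E_j=f_{a_j}E$ is split and that each map $H_{**}E_{j+1}\to H_{**}E_j$ is zero. Then
\[
T^{s,t,u,a_j}(E)\cong\Ext_A^{s-j,t-j,u}(H_{**}s_{a_j}E),
\]
and $T(E)$ vanishes in all other filtrations. After relabeling $a_j$ as $j$, the algebraic slice spectral sequence is that of \cite{CKQ}. This applies to $kgl$ and $k(n)$.
\end{prop}

\begin{proof}
Since $W_q(E_j)\subseteq H_{**}E_j$, the map $W(E_{j+1})\to W(E_j)$ is zero. By flatness we get short exact sequences, natural in $q$,
\[
0\to C_q(E_j)\to C_q(s_{a_j}E)\to C_q(\Sigma E_{j+1})\to0 .
\]
By Lemma \ref{Lem:Acyclic}, the middle term is acyclic for $q>a_j$. So for $a_{j-1}<q\le a_j$, the connecting maps give equivalences
\[
C_q(E)\simeq C_q(\Sigma^jE_j)[-j]=C_0(\Sigma^jE_j)[-j].
\]
By naturality in $q$, they identify $C_{a_j+1}(E)\to C_{a_j}(E)$ with the connecting map of
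\[
0\to H_{**}E_j\to H_{**}s_{a_j}E\to H_{**}\Sigma E_{j+1}\to0 .
\]
The tower of these connecting maps defines the spectral sequence of \cite{CKQ}. For $kgl$ and $k(n)$, each $E_j$ is a suspension of $E$, and the tower maps are $v_1$ and $v_n$, respectively. These vanish on homology.
\end{proof}

\subsection{The sphere spectrum}
Let $G_q$, for $q\ge0$, denote either the effective or the very effective covers of $G_0=\Sph$.

\begin{thm}\label{Thm:Sphere}
For all $c\ge a\ge1$, the map $H_{**}G_c\to H_{**}G_a$ is nonzero.
\end{thm}

\begin{proof}
After composing with $H_{**}G_a\to H_{**}G_1$, we may assume $a=1$. There is a ring map $\Sph/G_1\to s_0\Sph\to H$. We first find a class $x\in H_{**}(\Sph/G_1)$ whose image in $A^\vee$ is a nonzero multiple of a positive power of $\xi_1$.

Let $Y=\Sigma^{-4,-2}\Sigma^\infty\mathbb{HP}^p$, where $\mathbb{HP}^p$ is quaternionic projective space \cite{PW}. It has one cell $S^{4i,2i}$ for each $0\le i<p$ \cite{RSOc}. The fiber of the bottom cell $\Sph\to Y$ is built from the spheres $S^{4i-1,2i}$ with $i\ge1$. These lie in $\Sigma^{2,1}\SH(k)^{\mathrm{veff}}$, so the map from this fiber to $\Sph$ factors through $G_1$. Hence $\Sph\to\Sph/G_1$ extends over $Y$.

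The composite $Y\to H$ is the Borel class $b$, up to sign. On the bundle $L\oplus L^\vee$, this class is $\pm c_1(L)^2$. Therefore $Sq^4b=b^2$ if $p=2$, and $P^1b=\pm2b^{(p+1)/2}$ if $p$ is odd. So $H_{**}Y\to A^\vee$ is nonzero in bidegree $(4,2)$ or $(2p-2,p-1)$, respectively. In that bidegree $A^\vee$ is spanned by $\xi_1^2$ or $\xi_1$. This produces $x$.

The spectral sequence of the tower $H\wedge G_\star$ is one of graded commutative $\F_p$-algebras, and $x$ has even degree. By the Leibniz rule, the $p$-th power of an even class on $E_r$ is a $d_r$-cycle. Thus $y=x^{p^{c-1}}$ survives to $E_c$. That is, $y$ lifts to $H_{**}(\Sph/G_c)$, and so its boundary in $H_{**}G_1$ comes from $H_{**}G_c$.

If $H_{**}G_c\to H_{**}G_1$ were zero, then $y$ would come from $H_{**}\Sph=\M$. But $y$ has positive weight, and it is nonzero because its image in $A^\vee$ is nonzero. This is a contradiction.
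\end{proof}

Theorem \ref{C} follows, since sliceability of a subtower would make one of these maps zero.

\section{Comparison of differentials}\label{Sec:Diff}

From now on $p=2$ and $E=\BPJ$. We write $n_j=2^{j+1}-1$. A slice differential $d_r$ raises the Milnor K-theory degree of a coefficient by $2r+1$ and lowers its coweight by $r+1$. The coweight of $y\tau^b$, for $y\in\K_*$, is $b$.

\subsection{A pattern of differentials}
For $b\ge0$, let $j(b)$ be the least $j\in J_+$ such that $2^j$ occurs in the binary expansion of $b$. For a monomial $v$ in the $v_j$ with $j\in J_+$, let $j(v)$ be the least index occurring in $v$. In both cases the value is $\infty$ if there is no such index.

Call $(b,v)$ a \emph{source} if $j(b)\le j(v)$ and $j(b)<\infty$. Call it a \emph{target} if $j(v)<j(b)$. The rule $(b,v)\mapsto(b-2^j,v_jv)$, with $j=j(b)$, is a bijection from sources to targets. The remaining pairs are $(b,1)$ with $j(b)=\infty$.

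\begin{defin}
A spectral sequence with $E_1=\K_*[\tau][v_j:j\in J_+]$ has the \emph{standard pattern} if the following hold for all $y\in\K_*$.
\begin{enumerate}
\item If $(b,v)$ is not a source, then $y\tau^bv$ is a permanent cycle.
\item If $(b,v)$ is a source and $j=j(b)$, then $y\tau^bv$ survives to $E_{2^j-1}$ and
\begin{equation}\label{Eqn:Pattern}
d_{2^j-1}(y\tau^bv)=\rho^{2^{j+1}-1}y\,\tau^{b-2^j}v_jv .
\end{equation}
If $\rho^{n_j}y=0$, then $y\tau^bv$ is a permanent cycle.
\end{enumerate}
\end{defin}

These conditions determine the spectral sequence. Indeed, each target is paired with exactly one source. By induction on the page, the summand indexed by a target is untouched until \eqref{Eqn:Pattern} hits it, and there are no other differentials.

\begin{lem}\label{Lem:Criterion}
Let $X_\star$ be a tower whose spectral sequence has the $E_1$-page above, with each monomial in the filtration given by its weight. Suppose that $K^M_*(k)$ and the $v_j$ act on $X_\star$, compatibly with their action on $E_1$. Assume the following for every $b\ge0$.
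\begin{enumerate}
\item[(i)] If $j(b)=\infty$, then $\tau^b$ lifts to $\pi_{**}X_0$.
\item[(ii)] If $j=j(b)<\infty$ and $r=2^j-1$, then there are classes $t\in\pi_{**}(X_0/X_r)$ and $g\in\pi_{**}X_r$ with leading terms $\tau^b$ and $\tau^{b-2^j}v_j$, such that $\partial t=\rho^{n_j}g$.
\item[(iii)] In (ii), $\rho^{n_j}yg=0$ for every $y\in K^M_*(k)$ with $\rho^{n_j}y\in2K^M_*(k)$.
\end{enumerate}
Then the spectral sequence has the standard pattern.
\end{lem}

\begin{proof}
Lift $y$ to $K^M_*(k)$. Pairs that are neither sources nor targets are handled by (i). If $(b,v)$ is a target with $j=j(v)$, let $g$ be the class attached to $b+2^j$ by (ii). Then $y(v/v_j)g$ lifts $y\tau^bv$.

If $(b,v)$ is a source, then $yvt$ lifts $y\tau^bv$ through $r$ stages, and its boundary is $\rho^{n_j}yvg$. This boundary has the leading term shown in \eqref{Eqn:Pattern}. By (iii), it vanishes if $\rho^{n_j}y=0$ in $\K_*$.
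\end{proof}

\subsection{The $\rho$-Bockstein spectral sequence}
Over any field, the $\rho$-Bockstein spectral sequence is obtained by filtering the cobar complex of $H_{**}E$ by powers of $\rho$. Over $\R$ this is the spectral sequence of \cite{Hill}.

\begin{prop}\label{Prop:Koszul}
The algebraic slice and $\rho$-Bockstein spectral sequences of $E$ agree up to reindexing, with $d_r$ corresponding to $d_{2r+1}$. If $0\notin J$, the algebraic slice spectral sequence has the standard pattern. If $0\in J$, its nonzero differentials are the instances of \eqref{Eqn:Pattern} with $b$ even.
\end{prop}

\begin{proof}
The Milnor primitives $Q_j$ generate an exterior algebra over $\F_2$. The products $P^RQ_{j_1}\cdots Q_{j_m}$ with $j_1<\dots<j_m$ form an $\M$-basis of $A$ \cite[Sec.~13]{Voe03a}, \cite[Sec.~6]{Hoy}. So the Koszul complex on the $Q_j$ with $j\in J$ is a free resolution of $H^{**}E$ which is split over $\M$.

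Its dual is a resolution of $H_{**}E$ by extended comodules, split over $\M$. It is therefore chain homotopy equivalent to the cobar resolution. Maps of comodules preserve both the weight filtration of Proposition \ref{Prop:Split} and the $\rho$-adic filtration. Hence both spectral sequences can be computed from the complex
\[
\M[v_j:j\in J],\qquad d=\sum_{j\in J}Q_jv_j ,
\]
filtered by the weight of the monomial in the $v_j$ or by powers of $\rho$.

Modulo the $\xi_i$, the relations \eqref{Eqn:Rel} give $\eta_R(\tau^{2^j})=\tau^{2^j}+\rho^{n_j}\tau_j$. It follows that
\[
Q_j(y\tau^b)=\binom{b}{2^j}\rho^{n_j}y\,\tau^{b-2^j}\qquad(y\in\K_*).
\]

The graded $\F_2[\rho]$-module $\K_*$ is bounded below, so it is a direct sum of cyclic modules \cite{Webb}. The complex splits accordingly. Consider the summand generated by $y\in\K_m$. If $v$ has $s$ factors and weight $q$, then $\rho^ay\tau^bv$ has internal degree $t=2q+s-a-m$. For fixed $s$ and $t$, the filtrations by $a$ and by $q$ are thus relabelings of each other. Since $d$ fixes $t$ and raises $s$ by one, it raises $q$ by $r$ exactly when it raises $a$ by $2r+1$. This proves the first assertion.

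Suppose $0\notin J$. If $j(b)=\infty$, then $d\tau^b=0$. If $j=j(b)<\infty$, then $d\tau^b=\rho^{n_j}g$, where
\[
g=\sum_{i\in J,\ i\ge j}\binom{b}{2^i}\rho^{n_i-n_j}\tau^{b-2^i}v_i .
\]
The element $g$ is a cycle, because this can be checked in the $\rho$-torsion-free complex $\F_2[\rho,\tau][v_j:j\in J]$. Lemma \ref{Lem:Criterion} now applies, and (iii) is automatic.

If $0\in J$, the same argument works with the index $0$ admitted in the definitions of $j(b)$ and $j(v)$. The sources with odd $b$ then support a differential on page zero. The remaining sources have $b$ even and $v$ not divisible by $v_0$.
\end{proof}

\subsection{Comparison over $\R$ and the prime fields}
We use the following known calculation \cite{HK}, \cite[Thm.~9.9]{HHR}, \cite[Sec.~6]{Hea}, \cite[Sec.~5]{Kyl}. Over $\R$, the $2$-complete slice spectral sequence of $MGL$ has $E_1=\Z_2[\rho,\tau^2,x_1,x_2,\dots]/(2\rho)$. For $j\ge1$, the class $\tau^{2^j}$ survives to $E_{2^j-1}$, and
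\begin{equation}\label{Eqn:Real}
d_{2^j-1}(\tau^{2^j})=\rho^{n_j}v_j .
\end{equation}

\begin{prop}\label{Prop:Real}
Let $0\notin J$ and $k=\R$. Then the slice tower of $E$ satisfies (i) and (ii) of Lemma \ref{Lem:Criterion}.
\end{prop}

\begin{proof}
For $i\ge1$, the class $\tau^{2^i}$ is a permanent cycle for $(MGL/v_i)^\wedge_2$. Indeed, the differential \eqref{Eqn:Real} maps to zero there, and longer differentials land in negative coweight. For the latter reason, $\tau$ is also a permanent cycle for $MGL/v_0$.

Let $j=j(b)$. Write $b=b'+b''$, where $b'$ is the sum of the binary digits of $b$ less than $2^j$. Every digit $2^i$ of $b'$ has $i\notin J$. So the smash product over $MGL$ of the corresponding spectra $MGL/v_i$ maps to $E$. Multiplying the classes above shows that $\tau^{b'}$ is a permanent cycle for $E$. When $j=\infty$, this proves (i).

Let $j<\infty$, and put $r=2^j-1$ and $n=n_j=2r+1$. Then $b''$ is an odd multiple of $2^j$. By \eqref{Eqn:Real} and the Leibniz rule for the action of $MGL$, we have $d_r(\tau^b)=\rho^n\tau^{b-2^j}v_j$. So $\tau^b$ has a lift $t\in\pi_{0,-b}(E/f_rE)$ whose boundary $\partial t\in\pi_{-1,-b}f_rE$ has this leading term.

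Since $\M=\F_2[\rho,\tau]$, the homotopy of $s_qE/\rho^n$ lies in topological degrees greater than $2q-n$. For $q\ge r$, these degrees are nonnegative. Hence $\pi_{-1,-b}(f_rE/\rho^n)=0$, and so $\partial t=\rho^ng$ for some $g\in\pi_{2r,n-b}f_rE$. As $\rho$ is injective on $\M$, the leading term of $g$ is $\tau^{b-2^j}v_j$.
\end{proof}

\begin{lem}\label{Lem:QR}
Let $0\notin J$ and $0\le q<q'\le\infty$. Base change from $\Q$ to $\R$ on $\pi_{m,u}(f_qE/f_{q'}E)$ is surjective for $m\le2q$ and injective for $m\le2q-3$.
\end{lem}

\begin{proof}
The map $K^M_i(\Q)/2\to K^M_i(\R)/2$ is always surjective, and it is bijective unless $i=1$ or $2$ \cite[Appendix]{Mil70}. So base change on $\pi_{m,u}s_qE$ is always surjective, and it is injective for $m\le2q-3$. By connectivity we may take $q'$ finite. Now use downward induction on $q$, applying the four lemma to the long exact sequence of
\[
f_{q+1}E/f_{q'}E\to f_qE/f_{q'}E\to s_qE .
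\]
Surjectivity in degree $m\le2q$ requires injectivity for the left-hand term in degree $m-1$. This holds because $m-1\le2(q+1)-3$.
\end{proof}

\begin{prop}\label{Prop:Prime}
Let $0\notin J$. Over any field of characteristic not two, the slice tower of $E$ satisfies (i) and (ii) of Lemma \ref{Lem:Criterion}.
\end{prop}

\begin{proof}
By base change it suffices to treat prime fields. Over $\F_\ell$ we have $K^M_i=0$ for $i\ge2$. So all differentials vanish and $\rho^2=0$. We may take $t$ to come from $\pi_{**}E$, and $g$ to be any lift of $\tau^{b-2^j}v_j$.

Over $\Q$, use Lemma \ref{Lem:QR} to lift the classes constructed in Proposition \ref{Prop:Real}. This is possible because the lifts of $\tau^b$ lie in degree $0$, and $g$ lies in degree $2r$. The leading terms remain correct, since base change is bijective on $\K_0$. The class $\partial t-\rho^{n_j}g\in\pi_{-1,-b}f_rE$ vanishes over $\R$. As $-1\le2r-3$, it vanishes over $\Q$.
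\end{proof}

\subsection{Comparison over an arbitrary field}
It remains to check condition (iii). The homotopy groups of $f_rE$ are killed by $4$, but not necessarily by $2$. The next lemma bridges this gap.

Put $L=k(\sqrt{-1})$. If $L\neq k$, then the sequence
\begin{equation}\label{Eqn:Arason}
K^M_*(L)/2\xrightarrow{\ \tr\ }K^M_*(k)/2\xrightarrow{\ \rho\ }K^M_{*+1}(k)/2
\end{equation}
is exact, by \cite{Ara} and the Milnor conjecture \cite{Voe03b}.

\begin{lem}\label{Lem:Four}
Let $n\ge2$ and $y\in K^M_*(k)$. If $\rho^ny$ is divisible by $2$, then it is divisible by $4$.
\end{lem}

\begin{proof}
Let $i=\sqrt{-1}$, so that $\rho=2\{i\}$ over $L$. If $L=k$, then $\rho^2=4\{i,i\}$ and we are done.

Otherwise put $y'=\rho^{n-1}y$. Since $2\rho=0$ and $n\ge2$, we have $2y'=0$. By \eqref{Eqn:Arason}, $y'=\tr(c)+2e$ for some $c\in K^M_*(L)$ and $e\in K^M_*(k)$. The identity $(1+i)^2=2i$ gives $\{i\}=2\{1+i\}-\{2\}$. By the projection formula,
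\[
\rho y'=2\tr(\{i\}c)=4\tr(\{1+i\}c)-2\{2\}(y'-2e)=4\tr(\{1+i\}c)+4\{2\}e. \qedhere
\]
\end{proof}

\begin{thm}\label{Thm:Mod2}
Let $k$ be any field of characteristic not two, and let $0\notin J$. Then the slice spectral sequence of $\BPJ$ has the standard pattern. It is therefore isomorphic to the algebraic slice spectral sequence and, up to reindexing, to the $\rho$-Bockstein spectral sequence.
\end{thm}

\begin{proof}
We apply Lemma \ref{Lem:Criterion}. Conditions (i) and (ii) are Proposition \ref{Prop:Prime}. The spectrum $E$ is a smash product with the mod $2$ Moore spectrum, whose identity map is killed by $4$. Hence $4g=0$. If $\rho^{n_j}y$ is divisible by $2$, then it is divisible by $4$ by Lemma \ref{Lem:Four}, and so $\rho^{n_j}yg=0$. This is (iii). The last assertion follows from Proposition \ref{Prop:Koszul}.
\end{proof}

\begin{cor}
For $0\notin J$, the associated graded of $\pi_{**}\BPJ$ is the direct sum of the following groups:
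\begin{enumerate}
\item $\K_*\tau^b$ for each $b$ with $j(b)=\infty$;
\item $\ker(\rho^{n_{j(b)}}\colon\K_*\to\K_*)\,\tau^bv$ for each source $(b,v)$;
\item $(\K_*/\rho^{n_{j(v)}})\,\tau^bv$ for each target $(b,v)$.
\end{enumerate}
\end{cor}

\begin{exm}
Taking $J=\{n\}$ describes $\pi_{**}k(n)$ over every field of characteristic not two. Taking $J=\{1,2,\dots\}$ describes $BPGL/2$, and hence $MGL/2$, which is a sum of suspensions of it.

For $J=\{1\}$ we have $E=kgl/2$, whose homotopy in weight zero is $K_*(k;\Z/2)$. So the mod $2$ motivic spectral sequence of any such field degenerates after its first differential. The kernel of $K^M_m(k)/2\to K_m(k;\Z/2)$ consists exactly of the multiples of $\{-1,-1,-1\}$.
\end{exm}

\subsection{Comparison with $2$-adic coefficients}
Now let $0\in J$, so that $E/2=BPGL\langle J_+\rangle$. The $2$-complete slice spectral sequence of $E$ has $E_1=H^{**}(k;\Z_2)[v_j:j\in J_+]$. We write $x\mapsto\bar x$ for reduction modulo $2$.

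\begin{thm}\label{Thm:Adic}
Suppose $\chi^2=1$. Then reduction identifies the torsion subgroup of $E_1$ with $\rho\K_*[\tau^2][v_j:j\in J_+]$. If $x$ survives to $E_r$, then $d_rx$ is represented by the torsion class obtained by applying \eqref{Eqn:Pattern} to $\bar x$. The nonzero differentials are the instances of \eqref{Eqn:Pattern} with $b$ even. Hence the slice $d_{2^j-1}$-differentials correspond one-to-one to the $\rho$-Bockstein $d_{2^{j+1}-1}$-differentials, for $j\ge1$.
\end{thm}

\begin{proof}
The hypothesis says that $\tau^2$ lifts to $H^{0,2}(k;\Z_2)$. It also implies that $\chi$ is trivial over $L$, so that $\tau$ lifts to $H^{0,1}(L;\Z_2)$.

\emph{The torsion subgroup.} The Bockstein is $\beta(y\tau^b)=b\rho y\tau^{b-1}$. Its kernel is spanned by the classes $y\tau^b$ with $b$ even or $\rho y=0$. Those with $b$ even lift to $\Z_2$-coefficients. So do those with $\rho y=0$, since by \eqref{Eqn:Arason} they are transfers from $L$.

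Every class of order $2$ is an integral Bockstein $\delta m$, and its reduction is $\beta m$. If $\beta m=0$, then $m$ lifts, and so $\delta m=0$. Thus reduction is injective on classes of order $2$. In particular there are no classes of order $4$. The torsion therefore maps isomorphically onto $\operatorname{im}\beta=\rho\K_*[\tau^2]$.

\emph{Doubles are permanent cycles.} Over $L$, every mod $2$ class lifts. So $H^{**}(L;\Z_2)$ is torsion free and derived $2$-complete, with reduction $K^M_*(L)/2[\tau]$. It follows that it vanishes in negative coweights and is generated by $\tau$ and the classes of coweight zero. These generators are permanent cycles for $MGL^\wedge_2$ for degree reasons. So the spectral sequences of $MGL^\wedge_2$ and $E^\wedge_2$ collapse over $L$; compare \cite[Sec.~1.2]{BBX}. Transfers commute with differentials, and $\tr\circ\operatorname{res}=[L:k]$. Hence $2x$ is a permanent cycle over $k$ for every $x\in E_1$.

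\emph{The differentials.} Let $B_r\subseteq Z_r\subseteq E_1$ be the boundaries and cycles with $E_r=Z_r/B_r$. Let $\bar B_r\subseteq\bar Z_r$ be those for $E/2$, which are known by Theorem \ref{Thm:Mod2}. We show by induction on $r$ that:
\begin{enumerate}
\item[(a)] $Z_r$ is the preimage of $\bar Z_r$;
\item[(b)] $B_r$ is torsion, and reduces isomorphically onto the part of $\bar B_r$ with even exponent of $\tau$.
\end{enumerate}
Both statements are clear for $r=1$.

Let $x\in Z_r$, and let $w$ represent $d_rx$. Since $2x$ is a permanent cycle, $2w\in B_r$. So $w$ is torsion by (b). The terms $y\tau^bv$ of $\bar x$ with $b$ odd have $\rho y=0$. Hence the value of \eqref{Eqn:Pattern} on $\bar x$ lies in $\rho\K_*[\tau^2][v_j:j\in J_+]$, and it is the reduction of a unique torsion class $w'$.

By naturality, $\bar w-\bar w'$ lies in $\bar B_r$, and it involves only even powers of $\tau$. So $w-w'\in B_r$ by (b), which is the stated formula. Moreover $w'\in B_r$ if and only if $\bar w'\in\bar B_r$, which gives (a) for $r+1$. Every $y\tau^bv$ with $b$ even lifts to $E_1$, which gives (b) for $r+1$.

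The correspondence now follows from Proposition \ref{Prop:Koszul}.
\end{proof}

\begin{prop}\label{Prop:Fail}
Suppose $\rho^3\ne0$ in $\K_3$ and $\chi^2\ne1$; for example, let $k=\Q$. Then for $kgl$ the class $\rho^3v_1$ is hit in the $\rho$-Bockstein spectral sequence, but not in the $2$-complete slice spectral sequence.
\end{prop}

\begin{proof}
By Proposition \ref{Prop:Koszul}, there is a nonzero $\rho$-Bockstein differential $d_3(\tau^2)=\rho^3v_1$. In the slice spectral sequence, $\rho^3v_1$ is a nonzero class in $\pi_{-1,-2}(s_1kgl)^\wedge_2$. A differential hitting it would have to start in $H^{0,2}(k;\Z_2)$. This is the group of Galois invariants of $\Z_2(2)$, which vanishes when $\chi^2\ne1$.
\end{proof}

This completes the proof of Theorem \ref{D}.

\end{document}
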